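# The circular law for sums of few random matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the complex eigenvalues of a normalized sum of $m$ independent copies of a random $n\times n$ matrix, each multiplied by a random phase. The summand has the covariance of a Ginibre matrix and operator norm at most $K$. Its entries may be dependent in any way. We prove the circular law as soon as $m\ge K^2(\log n)^{70}$, and convergence to the Brown measure after a deterministic shift. The results apply to sums of polynomially many random Pauli strings and to random Cayley digraphs of polylogarithmic degree with random phases. They also give the circular law for unweighted sparse random Cayley digraphs of $\mathrm{GL}_2(\mathbb F_p)$ and of the Heisenberg groups.

## 1. Introduction

Let $Z$ be a random complex $n\times n$ matrix such that
$$\mathbf E\,Z_{ab}\overline{Z_{cd}}=\frac1n\delta_{ac}\delta_{bd},\qquad \|Z\|\le K,\tag{1.1}$$
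where $1\le K\le n$. Let $Z_1,Z_2,\dots$ be independent copies of $Z$. Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. random variables of modulus one, independent of these matrices. We consider
$$X=\frac1{\sqrt m}\sum_{j=1}^m\xi_jZ_j .$$
The laws of $Z$ and $\xi$ and the numbers $K,m$ may depend on $n$. Put $L=\log n$ and $\delta=K^2/m+1/n$. We assume that
$$m\ge K^2L^{70}\tag{1.2}$$
and that one of the following conditions holds.

- **(P1)** $\xi$ is uniform on the unit circle.
- **(P2)** $K=1$, and $\xi$ is uniform on the $q$th roots of unity, where $q\ge nL^{56}\delta^{1/16}$.

We write $\mu_Y$ for the normalized counting measure of the eigenvalues of a matrix $Y$. The *circular law* is the uniform distribution on the unit disc.

**Theorem 1.1.** *Under these assumptions, $\mu_X$ converges weakly in probability to the circular law as $n\to\infty$.*

For example, $Z$ may be a uniformly chosen tensor product of $N$ matrices from $\{I,\sigma_x,\sigma_y,\sigma_z\}$. Then $n=2^N$ and $K=1$, and $N^{70}$ summands suffice. Deterministic shifts are also allowed.

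**Theorem 1.2.** *Let $A_n$ be deterministic matrices with $\sup_n\|A_n\|<\infty$ which converge in $*$-distribution to an operator $a$. Under the same assumptions, $\mu_{A_n+X}$ converges weakly in probability to the Brown measure of $a+c$, where $c$ is a standard circular element $*$-free from $a$.*

Both theorems follow from an estimate for the determinant, in which the norm of the shift is unrestricted.

**Theorem 1.3.** *Fix $\kappa\in(0,1]$. Let $A$ be a deterministic matrix such that $\frac1n\operatorname{tr}(AA^*+\omega^2)^{-1}=1$ for some $\omega\ge\kappa$, and put*
$$U=\frac1{2n}\log\det(AA^*+\omega^2)-\frac{\omega^2}2 .$$
*Under the same assumptions, for $n\ge n_0(\kappa)$,*
$$\Pr\Big\{\Big|\frac1n\log|\det(A+X)|-U\Big|>L^4\delta^{1/16}\Big\}\le \frac{C(\kappa)}L .$$

Now let $\Gamma$ be a finite group with regular representation $\lambda$, and let $g_1,\dots,g_m$ be independent uniform elements of $\Gamma$. Then $\sum_j\lambda(g_j)$ is the adjacency matrix of a random Cayley digraph of degree $m$, with multiple edges allowed. Let $\operatorname{cl}(\Gamma)$ be the number of conjugacy classes.

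**Corollary 1.4.** *Let $|\Gamma|\to\infty$ and $m\ge(\log|\Gamma|)^{70}$, and let the $\xi_j$ be uniform on the circle. The spectral measure of $m^{-1/2}\sum_j\xi_j\lambda(g_j)$ converges in probability to the circular law if and only if $\operatorname{cl}(\Gamma)/|\Gamma|\to0$.*

The condition holds for symmetric groups and for nonabelian finite simple groups. If the center is large, it supplies the phases, and no weights are needed.

**Corollary 1.5.** *Let $p\to\infty$ through primes. The spectral measure of $m^{-1/2}\sum_j\lambda(g_j)$ converges in probability to the circular law in each of the following cases:*

1. *$\Gamma$ is the Heisenberg group of order $p^3$ and $m\ge(\log p)^{900}$;*
2. *$\Gamma=\mathrm{GL}_2(\mathbb F_p)$ and $\log m/\log\log p\to\infty$.*

**Remark 1.6.** The exponents have not been optimized, but Theorem 1.3 needs a condition of the form (1.2). Let $Z$ be $\sqrt n$ times a uniformly chosen matrix unit, so that $K^2=n$. If $m\le K^2L/2$, then $X$ has a zero row with probability tending to one. Our proof uses the phases in an essential way. In particular, we do not obtain Corollary 1.5 for general groups.

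The circular law goes back to Ginibre [11] and Girko [12]. Bai [3] proved it for independent entries with densities. Götze and Tikhomirov [13] and Tao and Vu [21] needed no density and slightly more than two moments, and they also treated sparse matrices with $n^\theta$ nonzero entries per row. Tao and Vu [22] settled the case of finite variance. Rudelson and K. Tikhomirov [18] reached optimal sparsity; see also [19]. Further results cover sums of random permutation matrices [4], regular digraphs of fixed degree [15], where the limit is the oriented Kesten–McKay law, and general variance profiles [14]. These ensembles involve at least about $n$ random choices, and the proofs resample a row, an entry or a few edges. Our matrix may depend on only a power of $\log n$ random choices, each of which changes it by a matrix of full rank.

For Hermitian sums of independent matrices, Brailovskaya and van Handel [7] proved universality when the summands are small by a power of $\log n$. They point out that their results do not control complex eigenvalues. Hermitian Pauli sums were studied in [8]. Random Cayley graphs of logarithmic degree are expanders by [2]. Adamczak [1] found the limiting eigenvalue distribution when every group element carries an independent Gaussian weight. Beker [5] treated sparse Cayley digraphs of abelian groups and asked about nonabelian groups [5, Problem 7.1]. Corollary 1.5 answers this for two families of groups in the stated ranges of degrees.

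The difficulty in Theorem 1.3 is the lower bound. Since $\log|\det|$ is subharmonic in each coefficient $\xi_j$, shrinking coefficients can only decrease its mean. We may therefore replace the last few coefficients by a geometrically decreasing sequence. In the modified sum, every spectral scale down to about $1/n$ receives its own fresh summands.

In Section 2 we add the summands one at a time and follow the resolvent to smaller and smaller scales. This requires that a fresh summand, compressed to the singular vectors with singular values below $\eta$, have norm about $K\sqrt\eta$ rather than $K$. In Section 3 we show that the earlier summands enforce this. Section 4 deals with the last few singular values, and Section 5 completes the proofs. Three auxiliary lemmas are in the Appendix.

Several tools come from earlier work. Subharmonic lower bounds go back to Herman [17]. We use a discrete form of the method of characteristics; see [20], and [16] for a flow with jumps. Alternating products of resolvents and a fixed matrix were studied along characteristics in [9]. Lemma A.1 is a variant of a trace inequality from [7]. Gaining singular values one at a time is in the spirit of [19].

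Below, $C$ denotes constants that depend only on $\kappa$, and $n$ is large. We write $\|\cdot\|_p$ for the Schatten norms and $\sigma_1\ge\dots\ge\sigma_n$ for singular values.

## 2. The regularized potential along a flow

For an $n\times n$ matrix $Y$ and $y>0$, put
$$\widehat Y=\begin{pmatrix}0&Y\\Y^*&0\end{pmatrix},\qquad G(y)=(\widehat Y-iy)^{-1},\qquad P(y)=\operatorname{Im}G(y)=\frac{y}{\widehat Y^2+y^2},$$
$$\psi(Y,y)=\frac1{2n}\log\det(YY^*+y^2),\qquad v(y)=\partial_y\psi(Y,y)=\frac1{2n}\operatorname{tr}P(y).$$
Thus $\psi(Y,0)=\frac1n\log|\det Y|$. The function $v(y)/y$ decreases, while $yv(y)$ is nondecreasing and at most $1$. The Hoffman–Wielandt inequality gives
$$|\psi(Y,y)-\psi(Y',y)|\le \frac{\|Y-Y'\|_2}{y\sqrt n}.\tag{2.1}$$

Put $W=\xi Z$ and $W_j=\xi_jZ_j$. Let $E_1,E_2$ be the projections onto the two halves of $\mathbb C^{2n}$. Since $\mathbf E\xi=\mathbf E\xi^2=0$, condition (1.1) implies
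$$\mathbf E\,\widehat WM\widehat W=\frac{\operatorname{tr}(E_2M)E_1+\operatorname{tr}(E_1M)E_2}n,\qquad \mathbf E|\operatorname{tr}M\widehat W|^2\le\frac{\|M\|_2^2}n .\tag{2.2}$$
In particular, $\mathbf E\,\widehat WG(y)\widehat W=iv(y)I$.

We use three scales:
$$\eta_*=\frac{L^{24}}n,\qquad \bar\eta=\max\Big\{\eta_*,\frac{L^{32}K^2}m\Big\}\le L^{-38},\qquad \varepsilon=\bar\eta^{1/4}.$$
A *state* is a pair $(Y,\eta)$ with $\eta_*/2\le\eta\le1$. For a state, define
$$D=(\widehat Y^2+\eta^2)^{-1/4},\qquad \beta(W)=\|D\widehat WD\| .$$
Since $D$ is block diagonal, $\beta(W)$ does not change when $W$ is multiplied by a phase. We call the state *regular* if
$$v(\eta)\ge\kappa/4,\qquad \sup_{y\ge\eta}v(y)\le4/\kappa,\tag{R1}$$
$$\mathbf E\,\beta(W)^2\,\mathbf 1\{\beta(W)>L^4K\eta^{-1/2}\}\le L^8n^{-2}\eta^{-3}.\tag{R2}$$

With $J=\lceil\log_2n\rceil$, every state satisfies
$$D^2\le4\Big(I+P(\eta)+\sum_{a=0}^JP(\eta+2^{-a})\Big).\tag{2.3}$$
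Indeed, for an eigenvalue $t$ of $\widehat Y$, use $I$ if $|t|\ge1$, use $P(\eta)$ if $|t|\le\eta$, and otherwise use the term with $|t|\le2^{-a}<2|t|$. Hence (R1) implies $\operatorname{tr}D^2\le CLn$.

**The flow.** For $\eta\ge\eta_*$ put
$$s^2=\frac{\min\{1,\eta/\bar\eta\}}m,\qquad \theta^2=L^{-24}\min\{1,\bar\eta/\eta\},\qquad h=\frac{s^2}\eta .$$
These definitions give
$$h\le\frac{\theta^2}{L^8K^2},\qquad \frac1{n\eta}\le\theta^2.\tag{2.4}$$
Start from $Y_0=A$ and $\eta_0=(\omega^2-L\varepsilon)^{1/2}\in[\kappa/2,1]$. A subscript $j$ refers to the state $(Y_j,\eta_j)$, and $v_j$ without an argument means $v_j(\eta_j)$. Define
$$Y_{j+1}=Y_j+s_jW_{j+1}\mathbf 1\{s_j\beta_j(W_{j+1})\le\theta_j\},\qquad \eta_{j+1}=\eta_j-s_j^2v_j.\tag{2.5}$$
The step is *rejected* if the indicator vanishes. We stop at the first time $\tau$ at which $\eta_\tau<\eta_*$ or the state is not regular.

Everything in Sections 2 and 3 remains valid if $W_{j+1}$ is multiplied by a phase known at time $j$, since this affects neither (2.2) nor $\beta$.

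The initial state is regular. Indeed, $\beta_0\le K/\eta_0$ and $v_0(y)\le1/y$. Moreover, the function $\phi(y)=v_0(y)/y$ satisfies $\phi(\omega)=1$ and $-d\phi/d(y^2)\ge\phi^2\ge1$ for $y\le\omega$. Since $y^2\phi(y)$ is nondecreasing,
$$1+L\varepsilon\le v_0/\eta_0\le1+CL\varepsilon.\tag{2.6}$$
For $j<\tau$ we have $\eta_{j+1}=\eta_j(1-h_jv_j)\ge\eta_j/2$ and $v_j\ge\kappa/4$. Thus $\tau$ is bounded, and
$$\sum_{j<\tau}h_j\le CL,\qquad \sum_{j<\tau}h_j\eta_j^{-p}\le C\eta_\tau^{-p}\quad(1\le p\le2),\qquad \sum_{i\le j<\tau}s_j^2\le C\eta_i.\tag{2.7}$$

**One step.** Fix a regular state with $\eta\ge\eta_*$. Let $Y^+$ be the result of one step, and put
$$B=sD\widehat WD\,\mathbf 1\{s\beta(W)\le\theta\},\qquad \Delta=B+iuD^2,$$
where $0\le u\le Cs^2$ is nonrandom. For $y\ge\eta$ write $G(y)=DVD$, so that $\|V\|\le1$. Then
$$\big(\widehat{Y^+}-i(y-u)\big)^{-1}=D\sum_{\ell\ge0}V(-\Delta V)^\ell D.\tag{2.8}$$

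We call a real random variable $x$ an *increment of type $(a,\gamma)$* if $x=\sum_{\ell\ge1}x^{(\ell)}$ with the following properties.

- Each $x^{(\ell)}$ is a finite sum of terms $\operatorname{tr}(M_1\Delta_1\cdots M_\ell\Delta_\ell)$, with $\Delta_i\in\{\Delta,\Delta^*\}$ and nonrandom $M_i$.
- The sum over these terms of $\prod_i\|M_i\|_{p_i}$ is at most $a\gamma^\ell$. The exponents may depend on the term and satisfy $\sum_i1/p_i=1$.

To define the *drift* $\mathsf d(x)$, delete the indicator in $B$. Keep the part of $x^{(1)}$ linear in $u$ and the part of $x^{(2)}$ quadratic in $\widehat W$, and take the expectation. By (2.2), the same operation applied to (2.8) yields
$$i\,(s^2v(y)-u)\,G(y)^2.\tag{2.9}$$

**Lemma 2.1.** *The step is rejected with probability at most $L^{-16}h$. If $x$ has type $(a,\gamma)$ with $1\le\gamma\le L^4$, then*
$$|x|\le Ca\gamma\theta,\qquad |\mathbf Ex-\mathsf d(x)|\le Ca\gamma^3Lh\theta,\qquad \mathbf Ex^2\le Ca^2\gamma^4Lh\theta^2 .$$

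*Proof.* By (2.4), rejection implies $\beta>L^4K\eta^{-1/2}$. So (R2) gives
$$\mathbf E\,s^2\beta^2\mathbf 1\{s\beta>\theta\}\le L^8h(n\eta)^{-2}\le L^{-16}h\theta^2.\tag{2.10}$$
This proves the first claim.

The indicator does not depend on $\xi$, so $\mathbf EB=0$. By (2.2)–(2.4),
$$\|B\|\le\theta,\qquad \|\mathbf EB^2\|\le s^2\|D^2\|\frac{\operatorname{tr}D^2}{2n}\le CLh,\qquad \|uD^2\|\le Ch\le\theta^2 .$$
Hölder's inequality now gives the bound on $|x|$.

Expand each $\Delta_i$ as $B\pm iuD^2$. This splits $x^{(\ell)}$ into $2^\ell$ parts. A part with at least two factors $B$ has mean absolute value at most $Ca\gamma^\ell Lh\theta^{\ell-2}$, by Lemma A.1. A part containing $uD^2$ is at most $Ca\gamma^\ell h\theta^{\ell-1}$. We sum the parts that are not retained in the drift, and use (2.10) to remove the indicator from the quadratic part. This gives the second bound.

Finally, write $x=\operatorname{tr}(MB)+x'$, where $\operatorname{tr}(MB)$ is the part of $x^{(1)}$ containing $B$. Then $\|M\|_1\le a\gamma$, and
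$$\mathbf E|\operatorname{tr}MB|^2\le \frac{s^2\|DMD\|_2^2}n\le \frac{a^2\gamma^2h}{n\eta}\le a^2\gamma^2h\theta^2 .$$
The preceding estimates also give $|x'|\le Ca\gamma^2\theta^2$ and $\mathbf E|x'|\le Ca\gamma^2Lh$. The third bound follows. ∎

**Lemma 2.2.** *Let $a,\bar\theta>0$ and $1\le\gamma\le L^4$ be nonrandom. Let $\tau'\le\tau$ be a stopping time. Suppose that for $j<\tau'$ we have $\theta_j\le\bar\theta$ and that, given the past, $x_j$ is an increment of type $(a,\gamma)$ for the step from $j$ to $j+1$. Then with probability at least $1-e^{-3L^2}$,*
$$\max_{j\le\tau'}\Big|\sum_{i<j}\big(x_i-\mathsf d(x_i)\big)\Big|\le Ca\gamma^3L^2\bar\theta .$$

*Proof.* By Lemma 2.1 and (2.7), the conditional means differ from the drifts by at most $Ca\gamma^3L^2\bar\theta$ in total. The remaining martingale has increments at most $M=Ca\gamma\bar\theta$ and total conditional variance at most $\Sigma=Ca^2\gamma^4L^2\bar\theta^2$. By Freedman's inequality [10], its maximal modulus exceeds $t$ with probability at most $2\exp(-t^2/(2\Sigma+2Mt))$. Take for $t$ a large constant multiple of $a\gamma^2L^2\bar\theta$. ∎

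Let $j_0$ be the minimum of $\tau$ and the first $j$ with $\eta_j<\varepsilon$.

**Proposition 2.3.** *With probability at least $1-e^{-L^2}$, the state at time $\tau$ satisfies (R1), and, if $\eta_{j_0}<\varepsilon$,*
$$\frac{j_0}m=\frac{\eta_0}{v_0}+O(\varepsilon),\qquad \psi(Y_{j_0},\eta_{j_0})=U+O(L\varepsilon).\tag{2.11}$$

*Proof.* A *characteristic* is a sequence with $y_0\ge\eta_0$ and $y_{j+1}=y_j-s_j^2v_j(y_j)$. The sequence $\eta_j$ is one of them.

Consider two characteristics with $\eta_j\le y_j\le y_j'$, and let $r_j=\log(y_j'/y_j)$. The monotonicity properties of $v$ give
$$0\le \frac{v_j(y_j)}{y_j}-\frac{v_j(y'_j)}{y'_j}\le2r_j\frac{v_j}{\eta_j}.$$
Therefore
$$r_j\le r_{j+1}\le r_j\,\frac{1+h_jv_j}{1-h_jv_j}\le r_j\frac{\eta_j^2}{\eta_{j+1}^2}.$$
So characteristics stay ordered, and $r_0\le r_\tau\le n^2r_0$. Take those starting at $\eta_0\exp(l/n^3)$, $l=0,\dots,n^4$. At time $\tau$ they extend from $\eta_\tau$ to beyond $1$, with consecutive ratios at most $e^{1/n}$.

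Apply (2.8) with $u=s_j^2v_j(y_j)$. Since $\operatorname{tr}D^2\le CLn$, the increment $v_{j+1}(y_{j+1})-v_j(y_j)$ has type $(CL,1)$. Its drift vanishes by (2.9). Lemma 2.2 and a union bound give
$$|v_\tau(y_\tau)-v_0(y_0)|\le CL^{-9}$$
for all the chosen characteristics. We have $v_0\ge\kappa/2$ and $v_0(y_0)\le2/\kappa$. Since $v_\tau(y)/y$ decreases and $v_\tau(y)\le1$ for $y\ge1$, condition (R1) follows.

For $j<j_0$ we have $s_j^2=1/m$ and $\theta_j\le L^{-12}\varepsilon$. Lemma 2.2 then gives $|v_j-v_0|\le\varepsilon$ for $j\le j_0$. The identity $j_0/m=\sum_{j<j_0}(\eta_j-\eta_{j+1})/v_j$ proves the first part of (2.11).

With $y=\eta$ and $u=s^2v(\eta)$, the increment of $\psi$ equals $\frac1{2n}\operatorname{Re}\operatorname{tr}\log(I+V\Delta)$. It has type $(1,1)$ and drift $-uv+s^2v^2/2=-s^2v^2/2$. By Lemma 2.2,
$$\psi(Y_{j_0},\eta_{j_0})=\psi(A,\eta_0)-\frac12\sum_{j<j_0}v_j\cdot(\eta_j-\eta_{j+1})+O(\varepsilon)=\psi(A,\eta_0)-\frac{v_0\eta_0}2+O(\varepsilon).$$
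By (2.6) and the definition of $\eta_0$, this is $U+O(L\varepsilon)$. ∎

## 3. Delocalization of a fresh summand

**Proposition 3.1.** *With probability at least $1-2e^{-L^2}$, the state at time $\tau$ satisfies (R2).*

*Proof.* For a state, define the positive definite matrix
$$f=P(\eta)+L^{-2}\Big(I+\sum_{a=0}^JP(\eta+2^{-a})\Big).$$
Its first term has no drift along the flow. The other terms make $f$ dominate $D^2$, and their small weight keeps their drift negligible. By (2.3) and the identity $P(\eta)=\eta D^4$,
$$D^2\le4L^2f,\qquad D^4\le f/\eta .\tag{3.1}$$

Fix a nonrandom matrix $W'\ne0$ with $\|W'\|\le K$. Put
$$T=\widehat{W'},\qquad Q=f^{1/2}Tf^{1/2},\qquad F_k=\operatorname{tr}Q^k=\operatorname{tr}(fT)^k,$$
where $k=2$ or $k=2\lceil L\rceil$. By (3.1), $\beta(W')\le4L^2\|Q\|$. We follow $F_k$ along the flow.

*Step 1: relative increments.* Apply (2.8), with $u=s^2v(\eta)$, to each resolvent in $f$. The coefficients of these resolvents sum to at most $2$. By (3.1),
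$$f^+=f^{1/2}\Big(I+\sum_{\ell\ge1}\mathcal E_\ell\Big)f^{1/2}.$$
Here $\mathcal E_\ell$ is a sum of words containing $\ell$ factors $\Delta$ or $\Delta^*$. The products of the operator norms of the other factors sum to at most $8L^2$.

Expand $F_k^+=\operatorname{tr}((I+\sum\mathcal E_\ell)Q)^k$. If $k_i$ copies of $Q$ lie between two consecutive factors $\Delta$ or $\Delta^*$, use the exponent $p_i=k/k_i$ there. The copies of $Q$ then contribute $\|Q\|_k^k=F_k$. The coefficient of $t^\ell$ in $(1+8L^2t/(1-t))^k$ is at most $e(16kL^2)^\ell$, as one sees by putting $t=1/(16kL^2)$. Hence
$$x=F_k^+/F_k-1\quad\text{has type }(e,16kL^2).$$
In particular $|x|\le1$. Apply Lemma 2.2 with $\gamma\le CL^3$ and $\bar\theta=L^{-12}$. With probability at least $1-2e^{-3L^2}$, for both values of $k$,
$$\Big|\sum_{i\in\mathcal I}\big(x_i-\mathsf d(x_i)\big)\Big|\le1\quad\text{for every interval }\mathcal I\subset[0,\tau).\tag{3.2}$$

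*Step 2: the drift.* Let $f'$ be the part of $f^+$ of first order in $s\widehat W$, and let $f''$ be the drift of $f$. Then
$$F_k\,\mathsf d(x)=k\operatorname{tr}\big(f''T(fT)^{k-1}\big)+\frac k2\sum_{r=1}^{k-1}\mathbf E\operatorname{tr}\big(f'T(fT)^{r-1}f'T(fT)^{k-r-1}\big).\tag{3.3}$$
By (2.9), the term $P(\eta)$ contributes nothing to $f''$. Thus (R1) and (3.1) give $|f''|\le Cs^2L^{-1}D^4\le ChL^{-1}f$. The first term of (3.3) is therefore at most $CkhF_k/L$.

Let $\mathcal R$ consist of $G(\eta)$, the matrices $G(\eta+2^{-a})$, and their adjoints. Then $f'=s\sum_{R\in\mathcal R}c_RR\widehat WR$ with $\sum|c_R|\le2$. By (2.2), the $r$th expectation in (3.3) has modulus at most $Cs^2n^{-1}b_rb_{k-r}$, where
$$b_r=\max_{R,R'\in\mathcal R,\ l=1,2}\big|\operatorname{tr}\big(E_lRf^{-1/2}Q^rf^{-1/2}R'\big)\big| .$$
By (3.1), $\|Rf^{-1/2}\|\le\eta^{-1/2}$, so $b_r\le\eta^{-1}\operatorname{tr}|Q|^r$. For $r=1$ we keep instead the quantity
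$$\chi=\frac{b_1}n=\frac1n\max_{R,R',l}|\operatorname{tr}(R'E_lRT)| .$$
For $k=2$ we obtain
$$\mathsf d(x)\le Ch\Big(\frac1L+\frac{n\eta\chi^2}{F_2}\Big).\tag{3.4}$$

Now let $k=2\lceil L\rceil$ and $N=\|Q\|_k$. For $2\le r\le k-2$, log-convexity gives $\operatorname{tr}|Q|^r\operatorname{tr}|Q|^{k-r}\le F_2\operatorname{tr}|Q|^{k-2}$. Also $\operatorname{tr}|Q|^{k-l}\le(2n)^{l/k}N^{k-l}\le CN^{k-l}$ for $l=1,2$. Hence
$$\mathsf d(x)\le Ckh\Big(\frac1L+\frac\chi N+\frac{LF_2}{n\eta N^2}\Big).\tag{3.5}$$

*Step 3: summation.* Assume (3.2), and put
$$M=N_0+\sum_{i<\tau}h_i\chi_i+\Big(L\sum_{i<\tau}\frac{h_iF_{2,i}}{n\eta_i}\Big)^{1/2}.$$
We claim that $N_\tau\le CM$. If $N_\tau>M$, let $i_0$ be the last index with $N_{i_0}\le M$. Then $N_{i_0+1}\le2M$. By (3.2), (3.5) and (2.7),
$$k\log\frac{N_\tau}{N_{i_0+1}}\le\sum_{i_0<i<\tau}x_i\le Ck .$$
This proves the claim. The same argument with (3.4) gives
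$$F_{2,j}\le C\Big(F_{2,0}+n\sum_{i<\tau}h_i\eta_i\chi_i^2\Big)\qquad(j\le\tau).$$
Since $\|f_0\|\le C$, we have $N_0\le CK$ and $F_{2,0}\le CnK^2$. Using (2.7) again, we conclude that
$$\beta_\tau(W')\le CL^{5/2}K\eta_\tau^{-1/2}+CL^2\Theta,\tag{3.6}$$
where
$$\Theta=\sum_{i<\tau}h_i\chi_i+\Big(\frac L{\eta_\tau}\sum_{i<\tau}h_i\eta_i\chi_i^2\Big)^{1/2}.$$

*Step 4: averaging over $W'$.* Now let $W'$ be a copy of $W$ independent of the flow, and let $\mathbf E'$ denote expectation over $W'$ alone. By Fubini's theorem and Markov's inequality, the following holds with probability at least $1-2e^{-L^2}$ over the flow: inequality (3.6) fails only on a set of $W'$ of probability at most $e^{-2L^2}$.

For $i<\tau$, (2.2) and (R1) give
$$\mathbf E'\chi_i^2\le n^{-3}\sum_{R,R',l}\|R'E_lR\|_2^2\le CL^2n^{-3}\eta_i^{-2}\operatorname{tr}D_i^4\le CL^2n^{-2}\eta_i^{-3}.$$
By Minkowski's inequality and (2.7), $\mathbf E'\Theta^2\le CL^3n^{-2}\eta_\tau^{-3}$.

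If (3.6) holds and $\beta_\tau>L^4K\eta_\tau^{-1/2}$, then $\beta_\tau\le CL^2\Theta$. In all cases $\beta_\tau\le K/\eta_\tau\le n^2$. So the left side of (R2) is at most
$$CL^7n^{-2}\eta_\tau^{-3}+n^4e^{-2L^2}\le L^8n^{-2}\eta_\tau^{-3}.\qquad∎$$

Propositions 2.3 and 3.1 and the definition of $\tau$ give
$$\Pr\{(Y_\tau,\eta_\tau)\text{ is regular and }\eta_\tau<\eta_*\}\ge1-3e^{-L^2}.\tag{3.7}$$

## 4. The smallest singular values

At the end of the flow only $O(L^{24})$ singular values remain uncontrolled. We lift them one at a time. Put $m_0=\lceil m\bar\eta\rceil\ge L^{32}K^2$.

**Lemma 4.1.** *Let $(Y,\eta)$ be a regular state with $\eta<\eta_*$. For $i\le\lceil L^{27}\rceil$, let $S_i$ be independent copies of $m^{-1/2}(W_1+\dots+W_{m_0})$, and let $w_i$ be numbers of modulus one. There are $t_i\in[0,1]$, with $t_i$ depending only on the state, on $S_1,\dots,S_i$ and on $w_1,\dots,w_{i-1}$, such that with probability at least $1-1/n$,*
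$$\psi\Big(Y+\sum_it_iw_iS_i,\,0\Big)\ge\psi(Y,\eta)-\frac{CL^{49}}n .$$

*Proof.* Let $\mathbf x,\mathbf y$ be unit vectors with $\|Y^*\mathbf x\|\le\eta$ and $\|Y\mathbf y\|\le\eta$. We first show that
$$\Pr\{|\mathbf x^*S_i\mathbf y|\ge n^{-2},\ \|S_i\|\le n\}\ge c_0\tag{4.1}$$
for an absolute constant $c_0>0$.

Put $\zeta=\sqrt n\,\mathbf x^*W\mathbf y$, so that $\mathbf E|\zeta|^2=1$. The vectors $D^{-1}(\mathbf x,0)$ and $D^{-1}(0,\mathbf y)$ have squared norms at most $\sqrt2\eta$. Hence $|\zeta|^2\le2n\eta^2\beta(W)^2$.

If $\beta\le L^4K\eta^{-1/2}$, then $|\zeta|^2\le2m_0$. By (R2), the complementary event contributes at most $2L^8/(n\eta)\le1/2$ to $\mathbf E|\zeta|^2$. So, for independent copies $\zeta_j$, the sum $\sum_{j\le m_0}|\zeta_j|^2\mathbf 1\{|\zeta_j|^2\le2m_0\}$ has mean at least $m_0/2$ and second moment at most $3m_0^2$. By the Paley–Zygmund inequality, it is at least $m_0/4$ with probability bounded below. A second application, to the phases alone, shows that with probability bounded below
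$$|\mathbf x^*S_i\mathbf y|^2\ge\frac{m_0}{8mn}\ge n^{-4}.$$
Since $\mathbf E\|S_i\|_2^2\le n$, we have $\Pr\{\|S_i\|>n\}\le1/n$. This proves (4.1).

Let $\nu$ be the number of singular values of $Y$ below $\eta$. By (R1), $\nu\le2n\eta v(\eta)\le CL^{24}$. We proceed in stages $l=0,\dots,\nu-1$. Put $r=n-\nu+l$ and $\gamma=\eta n^{-10l}$. At the start of stage $l$, the current matrix $Y'$ satisfies $\sigma_r(Y')\ge\gamma$. During the stage we add a matrix of norm at most $\gamma n^{-4}$. Thus $\|Y'-Y\|\le2\eta n^{-4}$ throughout.

If $\sigma_{r+1}(Y')\ge\gamma n^{-10}$, we do nothing. Otherwise let $\mathbf x,\mathbf y$ be the left and right singular vectors of $Y'$ with index $r+1$. They satisfy the assumptions of (4.1). Examine the unused $S_i$ in order, until one satisfies the event in (4.1). Give it the coefficient $t_i=\gamma n^{-5}$, and give the others examined the coefficient $0$. This choice does not depend on $w_i$.

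Compress $Y'+t_iw_iS_i$ to the first $r+1$ left and right singular vectors of $Y'$. The leading $r\times r$ block has an inverse of norm at most $2/\gamma$. Its Schur complement has modulus at least
$$\gamma n^{-7}-\gamma n^{-10}-2\gamma n^{-8}\ge\gamma n^{-7}/2 .$$
The two triangular factors in the block decomposition have inverses of norm at most $2$. So the new matrix has $\sigma_{r+1}\ge\gamma n^{-7}/8\ge\gamma n^{-10}$, which completes the stage.

We need at most $CL^{24}$ successes in $L^{27}$ trials, each of conditional probability at least $c_0$. They occur with probability at least $1-1/n$. All unused $S_i$ get the coefficient $0$. The final matrix $\widetilde Y$ then satisfies
$$\log|\det\widetilde Y|\ge\sum_{i\le n-\nu}\log\sigma_i(Y)-1+\nu\log(\eta n^{-10\nu}).$$
On the other hand, $\log(1+t)\le2t/(1+t)$ for $0\le t\le1$. Therefore
$$n\psi(Y,\eta)\le\sum_{i\le n-\nu}\log\sigma_i(Y)+n\eta v(\eta).$$
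The two inequalities prove the lemma. ∎

## 5. Proof of the main theorems

*Proof of Theorem 1.3.* Put $\alpha=(L\varepsilon)^{1/4}$. Then $\max\{\varepsilon,n^{-1/16}\}\le\alpha\le L^{9/4}\delta^{1/16}$ and $L\alpha\to0$.

*Step 1: splitting the sum.* Let $j_1$ be the minimum of $\tau$ and the first $j$ with $\eta_j<\bar\eta$. Let $\mathcal G$ be the $\sigma$-field generated by the $W_j$ up to time $j_1$. Let $\mathcal A\in\mathcal G$ be the event that the state at $j_1$ is regular, no earlier step was rejected, and (2.11) holds. By Lemma 2.1, (2.7), Proposition 2.3 and (3.7), $\Pr(\mathcal A)\ge1-C/L$.

On $\mathcal A$ we have $\eta_{j_1}<\bar\eta$. Moreover,
$$Y_{j_1}=A+\frac1{\sqrt m}\sum_{j\le j_1}W_j,\qquad \varepsilon m\le m-j_1\le C\alpha^4m,\tag{5.1}$$
where the inequalities follow from (2.6), (2.7) and (2.11).

If $\bar\eta=\eta_*$, then $\tau=j_1$, and we put $b'=0$. Otherwise put $b'=\lceil L^2m\bar\eta\rceil=\lceil L^{34}K^2\rceil$. Since $h_j=1/(m\bar\eta)$ for $j_1\le j<\tau$, (2.7) gives $\tau-j_1\le b'$.

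On $\mathcal A$, split the terms $m^{-1/2}W_j$, $j_1<j\le m$, into consecutive groups. There are first $b'$ single terms, then $\lceil L^{27}\rceil$ blocks of length $m_0$, and finally one group with all remaining terms. This is possible by (5.1), since $3L^{27}\bar\eta\le\varepsilon$. Denote the sums of the groups by $S_1,\dots,S_b$, and put
$$Y(w)=Y_{j_1}+\sum_{i=1}^bw_iS_i .$$
Thus $Y(1,\dots,1)=A+X$.

From now on let the $w_i$ be independent uniform phases, independent of all the $W_j$. We continue the flow after time $j_1$ with $w_iW_{j_1+i}$ in place of $W_{j_1+i}$. This is allowed, since the $w_i$ may be revealed at time $0$.

*Step 2: the potential at scale $\alpha$.* On $\mathcal A$, (2.11) and (R1) give $\psi(Y_{j_0},\alpha)=U+O(\alpha)$. Let $Y$ be any of $Y_{j_1}$, $Y_\tau$, $Y(w)$ and $A+X$. Orthogonality of martingale increments, (2.7) and (5.1) give $\mathbf E\,\mathbf 1_{\mathcal A}\|Y-Y_{j_0}\|_2^2\le Cn\alpha^4$. By (2.1),
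$$\mathbf E\,\mathbf 1_{\mathcal A}\,|\psi(Y,\alpha)-U|\le C\alpha.\tag{5.2}$$

*Step 3: subharmonicity.* We define coefficients $t_i\in[0,1]$. For the single terms, take the coefficients prescribed by (2.5), namely $\sqrt m\,s_j$ for an accepted step and $0$ otherwise. After time $\tau$, take $0$. Then $Y_{j_1}+\sum_{i\le b'}t_iw_iS_i=Y_\tau$. For the blocks, use Lemma 4.1 if the state at $\tau$ is regular, and take $0$ otherwise. Finally, put $t_b=0$.

Once all the $W_j$ are fixed, $t_i$ depends only on $w_1,\dots,w_{i-1}$. Put
$$\widetilde Y=Y_{j_1}+\sum_it_iw_iS_i,\qquad \Phi(Y)=\max\{\psi(Y,0)-U,\,-1\}.$$
On $\mathcal A$, outside an event of probability at most $2/n$, Lemma 4.1, (3.7) and (R1) give $\psi(\widetilde Y,0)\ge\psi(Y_\tau,\alpha)-C\alpha$. Together with (5.2), this yields
$$\mathbf E\,\mathbf 1_{\mathcal A}\Phi(\widetilde Y)\ge-C\alpha .$$

The function $\Phi$ is continuous and plurisubharmonic. Hence, for fixed matrices $Y$ and $S$, the average of $\Phi(Y+twS)$ over $|w|=1$ is nondecreasing in $t\ge0$. Fix all the $W_j$, and replace $t_b,t_{b-1},\dots,t_1$ by $1$, in this order. When $t_i$ is replaced, no coefficient depends on $w_i$ any longer. So no replacement decreases the expectation, and
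$$\mathbf E\,\mathbf 1_{\mathcal A}\Phi(Y(w))\ge-C\alpha .$$
The positive part of $\Phi(Y(w))$ is at most $|\psi(Y(w),\alpha)-U|$. Thus (5.2) gives $\mathbf E\,\mathbf 1_{\mathcal A}|\Phi(Y(w))|\le C\alpha$. Since $L\alpha<1$,
$$\Pr\big(\mathcal A\cap\{|\psi(Y(w),0)-U|>L\alpha\}\big)\le C/L.\tag{5.3}$$
Under (P1), $Y(w)$ and $A+X$ have the same conditional law given $\mathcal G$ on $\mathcal A$. This proves the theorem in that case.

*Step 4: roots of unity.* Assume (P2). The upper bound follows from (5.2), so we need only the lower bound. On $\mathcal A$, the matrix $A+X$ has the conditional law of $Y(w')$, where the $w_i'$ are independent uniform $q$th roots of unity. Since $K=1$, we have $b\le2L^{34}\le n\alpha$.

By (5.1) and the Cauchy–Schwarz inequality, $\mathbf E\,\mathbf 1_{\mathcal A}\sum_i\|S_i\|_2\le C\alpha^2\sqrt{bn}$. Apply (2.1), (5.2) and Markov's inequality. On $\mathcal A$, outside an event of probability $C/L$,
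$$\sup_{|z_1|,\dots,|z_b|\le4}\psi(Y(z),0)\le U+L\sqrt b\,\alpha .$$
For such values of the $W_j$, apply Lemma A.2 to the polynomial $e^{-n(U+L\sqrt b\alpha)}\det Y(z)$ with $t=e^{-nL\alpha(\sqrt b+1)}$. With (5.3), we obtain
$$\Pr\{\psi(A+X,0)<U-2L\alpha\}\le\frac CL+\frac{Cb^{3/2}Ln\alpha}q\le\frac CL+\frac{CL^{52}n\alpha}{q}\le\frac CL .$$
As $2L\alpha\le L^4\delta^{1/16}$, the proof is complete. ∎

*Proof of Theorems 1.1 and 1.2.* Let $\langle\cdot\rangle$ be the trace on the algebra containing $a$ and $c$. Put
$$U(z)=\max_{y\ge0}\Big\{\frac12\big\langle\log(|a-z|^2+y^2)\big\rangle-\frac{y^2}2\Big\},\qquad \Xi=\{z:\langle|a-z|^{-2}\rangle>1\}.\tag{5.4}$$
It is known that $U(z)=\langle\log|a+c-z|\rangle$; see [23] and also [6]. Thus the Brown measure of $a+c$ is $\mu=\frac1{2\pi}\nabla^2U$. By Lemma A.3, the set $\Xi$ is open and $\mu(\Xi)=1$.

For $a=0$ these facts are not needed. In that case $\Xi$ is the unit disc, $U(z)=(|z|^2-1)/2$ on $\Xi$, and $\mu$ is the circular law.

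Fix $z\in\Xi$. The singular value distribution of $A_n-z$ converges to that of $a-z$. Hence Theorem 1.3 applies to $A_n-z$ for large $n$, with some $\kappa=\kappa(z)>0$. It shows that
$$u_n(z):=\frac1n\log|\det(A_n+X-z)|\to U(z)\quad\text{in probability}.$$
By Jensen's inequality and Schur's inequality for eigenvalues,
$$\mathbf E\int_{|z|\le R}u_n(z)^2\,d^2z\le C_R\Big(1+\frac1n\mathbf E\|A_n+X\|_2^2\Big),$$
which is bounded in $n$. By uniform integrability, $\mathbf E\int|u_n-U|\,d^2z\to0$ over compact subsets of $\Xi$. Taking Laplacians, we get $\int g\,d\mu_{A_n+X}\to\int g\,d\mu$ in probability for all $g\in C_c^\infty(\Xi)$. Since $\mu(\Xi)=1$, weak convergence in probability follows. ∎

*Proof of Corollary 1.4.* The regular representation contains each irreducible unitary representation $\rho$ with multiplicity $n_\rho=\dim\rho$. So the spectral measure is the average of those of the matrices
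$$X_\rho=m^{-1/2}\sum_j\xi_j\rho(g_j),$$
with the Plancherel weights $n_\rho^2/|\Gamma|$. By Schur orthogonality, $\rho(g_1)$ satisfies (1.1) with $K=1$.

The ratio $\operatorname{cl}(\Gamma)/|\Gamma|$ is the Plancherel mean of $n_\rho^{-2}$. It tends to zero exactly when $n_\rho\to\infty$ in Plancherel probability. In that case we apply Theorem 1.1. It holds for arbitrary sequences, hence uniformly in $\rho$, and the circular law follows.

Otherwise some fixed dimension carries Plancherel mass bounded below along a subsequence. By the central limit theorem, the matrices $X_\rho$ of this dimension converge in law, uniformly in $\rho$, to a complex Ginibre matrix. With positive probability that matrix has an eigenvalue of modulus greater than $2$. So the circular law fails. ∎

*Proof of Corollary 1.5.* Multiplying $g_j$ by an independent uniform central element preserves its law. Hence $\rho(g_j)$ has the law of $\xi_j\rho(g_j)$, where $\xi_j$ is uniform on the $q$th roots of unity and $q$ is the order of the central character of $\rho$. It suffices to verify (P2) for a set of $\rho$ of Plancherel mass $1-o(1)$.

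The Heisenberg group has $p-1$ irreducible representations with $n_\rho=q=p$. Their total mass is $1-1/p$, and (P2) holds for $m\ge(\log p)^{900}$.

For $\mathrm{GL}_2(\mathbb F_p)$, all but $o(1)$ of the mass lies on the dimensions $p-1$, $p$ and $p+1$. Under the Plancherel measure the central character is uniform. So $q=(p-1)/\gcd(l,p-1)$, with $l$ uniform modulo $p-1$. Summing over primes $r$, we have
$$\mathbf E\log\gcd(l,p-1)\le\sum_{r\mid p-1}\frac{\log r}{r-1}\le C\log\log p .$$
Here we used Mertens' estimate for $r\le\log p$ and the fact that there are $O(\log p)$ other terms. Thus, for every fixed $M$, we have $q\ge(p-1)(\log p)^{-M}$ outside a set of mass $C/M$. By the assumption on $m$, this implies (P2) for large $p$. Now let $M\to\infty$. ∎

## Appendix

**Lemma A.1.** *Let $B$ be a random Hermitian matrix with $\|B\|\le\theta$. Let $r\ge2$, and let $p_i\in[1,\infty]$ satisfy $\sum_{i\le r}1/p_i=1$. For nonrandom matrices $M_i$,*
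$$\mathbf E|\operatorname{tr}(M_1B\cdots M_rB)|\le\theta^{r-2}\|\mathbf EB^2\|\prod_i\|M_i\|_{p_i}.$$

*Proof.* The trace is a multilinear map of the $M_i$ with values in $L^1$. By multilinear complex interpolation for Schatten classes and by cyclicity, it suffices to treat $p_1=1$, $p_2=\dots=p_r=\infty$. By convexity we may take $M_1=\mathbf x\mathbf y^*$ with unit vectors $\mathbf x,\mathbf y$. The trace is then at most $\theta^{r-2}\|B\mathbf x\|\,\|B\mathbf y\|\prod_{i\ge2}\|M_i\|$ in modulus. Apply the Cauchy–Schwarz inequality. ∎

**Lemma A.2.** *Let $F$ be a polynomial in $b$ variables with $|F|\le1$ on the polydisc of radius $4$. Let $w$ be uniform on the unit torus, and let $w'$ be uniform on the $b$-tuples of $q$th roots of unity. For $0<t\le1/2$,*
$$\Pr\{|F(w')|\ge2^{-b}t\}\ge\Pr\{|F(w)|\ge t\}-\frac{Cb\,(b+\log(1/t))}q .$$

*Proof.* Let $b=1$. We may assume that $|F(e^{i\vartheta_0})|\ge t$ for some real $\vartheta_0$. The function $|F(e^{i\vartheta})|^2-t^2/4$ extends analytically to the strip $|\operatorname{Im}\vartheta|<1$. It is bounded by $2$ there and is at least $t^2/2$ at $\vartheta_0$.

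Map the strip conformally onto the unit disc, sending $\vartheta_0$ to $0$. The interval $[\vartheta_0-\pi,\vartheta_0+\pi]$ goes into a fixed smaller disc. By Jensen's formula, it contains at most $C\log(1/t)$ zeros. So the set $\{|F|\ge t/2\}$ on the circle is a union of at most $C\log(1/t)$ arcs. The two probability measures differ by at most $1/q$ on each arc, which proves the case $b=1$.

In general, replace the variables one at a time, halving the threshold each time. ∎

**Lemma A.3.** *For $U$ and $\Xi$ defined by (5.4), the set $\Xi$ is open, and $\frac1{2\pi}\nabla^2U$ gives it mass one.*

*Proof.* Let $\omega(z)$ be the maximizer in (5.4). For $t>0$, the sign of $\omega(z)-t$ is that of $\langle(|a-z|^2+t^2)^{-1}\rangle-1$. Hence $\omega$ is continuous and $\Xi=\{\omega>0\}$ is open. By the implicit function theorem, $\omega$ is smooth on $\Xi$.

Define $U_t$ by restricting the maximum in (5.4) to $y\ge t$. This function is subharmonic and equals $\log|z|+O(1)$ at infinity. So $\mu_t=\frac1{2\pi}\nabla^2U_t$ is a probability measure. The new maximizer $\max\{\omega,t\}$ is locally Lipschitz. Therefore $\nabla U_t$ is locally Lipschitz, and $\mu_t$ is absolutely continuous. Excluding countably many $t$, we may assume that $\{\omega=t\}$ has area zero.

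On $\{\omega>t\}$ we have $U_t=U$. On $\{\omega<t\}$, with $a_z=a-z$, the density of $\mu_t$ is
$$\frac{t^2}\pi\big\langle(a_za_z^*+t^2)^{-1}(a_z^*a_z+t^2)^{-1}\big\rangle\le\frac{t^2}\pi\big\langle(|a_z|^2+t^2)^{-2}\big\rangle\le\frac1\pi .$$
It is $O(|z|^{-4})$ at infinity, uniformly for $t\le1$.

If $\omega(z)=0$, then $\langle|a_z|^{-2}\rangle\le1$, so the middle expression tends to zero as $t\to0$. If $\omega(z)>0$, then $z\notin\{\omega<t\}$ for small $t$. By dominated convergence, $\mu_t\{\omega<t\}\to0$. Hence the mass that $\frac1{2\pi}\nabla^2U$ gives to $\{\omega>t\}$ tends to one. ∎
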